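\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\Gf}{\mathfrak{G}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\Vf}{\mathfrak{V}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\Yf}{\mathfrak{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hilb}{Hilb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
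\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[The Hebbarkeitssätze for meromorphic maps]{The Hebbarkeitssätze for meromorphic maps of rigid and pseudorigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove nonarchimedean analogues of the extension theorems of Siu and Ivashkovich: meromorphic maps to a proper rigid space with projective reduction extend across subsets of codimension two, and from a Hartogs figure to its hull. The target need not be algebraic, the characteristic is arbitrary, and the results hold over pseudorigid spaces as well. In codimension one we prove an analogue of Bishop's theorem, and use it to determine which analytic subsets of the generic fibre of a formal scheme come from closed formal subschemes.
\end{abstract}
\maketitle

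\tableofcontents

\section{Introduction}

Over the complex numbers, Riemann's two extension theorems for functions have nonlinear counterparts, which lie considerably deeper. Bishop \cite{Bis} showed that an analytic set extends across a subvariety whenever its volume is locally finite. Siu \cite{Siu} proved that meromorphic maps to a compact Kähler manifold extend across subvarieties of codimension $2$, after Griffiths \cite{Gri} had treated isolated singularities. Ivashkovich \cite{Iv92} then obtained the full Kontinuitätssatz: such maps extend from a Hartogs figure to the whole polydisc. The last two theorems fail for general compact targets.

In the nonarchimedean world, the Hebbarkeitssätze for functions are due to Bartenwerfer \cite{Ba76} and Lütkebohmert \cite{Lu74} for rigid spaces, and to Lourenço \cite{Lou} for pseudorigid spaces. Meromorphic functions on rigid spaces also satisfy a Kontinuitätssatz (cf. \cite{Ba71}, \cite{Lu76}), which takes care of maps to projective varieties. However, a proper rigid space may have no nonconstant meromorphic functions at all. The theorems of Remmert--Stein and Rothstein type in \cite{Lu74} and \cite{Ba73} do not help either, because the graph of a map has too small a dimension.

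Following Li \cite{Li}, a proper rigid space is said to have \emph{projective reduction} if it admits a formal model with projective special fibre. This condition serves as a substitute for a Kähler metric. It holds for the generic fibre of every formal lifting of a projective variety, for instance of a K3 surface or an abelian variety, even if no polarisation lifts. Write $\BB$ for the closed unit disc and $\TT\subseteq\BB$ for the circle $\lvert z\rvert=1$. Our main result is the following.

\begin{introthm}\label{A}
Let $Y$ be a proper rigid space with projective reduction over a complete nonarchimedean field.
\begin{description}[style=unboxed, leftmargin=0.2cm]
\item[Kontinuitätssatz] Let $S$ be a connected normal affinoid and $U\subseteq S$ a nonempty open subset. Every meromorphic map $(S\times\TT)\cup(U\times\BB)\dashrightarrow Y$ extends uniquely to a meromorphic map $S\times\BB\dashrightarrow Y$.
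\item[Second Hebbarkeitssatz] Let $X$ be a normal rigid space and $Z\subseteq X$ a Zariski closed subset, everywhere of codimension at least $2$. Every meromorphic map $X\setminus Z\dashrightarrow Y$ extends uniquely to a meromorphic map $X\dashrightarrow Y$.
\end{description}
\end{introthm}

We actually prove more (cf. Theorems \ref{kont} and \ref{second}). The source may be pseudorigid, the product $X\times Y$ may be replaced by any proper space over $X$ dominated by one with projective reduction, and the graph may be replaced by any Zariski closed subset whose components dominate the base. Hopf surfaces show that some hypothesis on $Y$ is needed (cf. Example \ref{hopf}). Among the consequences are a Kugelsatz and a theorem of Thullen type for maps.

Let us sketch the proof. A map on $S\times\TT$ is a family of loops in $Y$, and we have to show that they all bound discs, possibly with bubbles attached. Ivashkovich studies such discs through spaces of noncompact cycles (cf. \cite{Iv04}). We borrow from him the idea of using a finite-dimensional moduli space of discs, and from Yu \cite{Yu} and Li \cite{Li} that of reading off compactness of a moduli space from its special fibre. The difficulty is that the discs are not proper and do not lie on any proper curve in $Y$. Our observation is that, modulo each power of a pseudouniformiser, the ambient scheme can be enlarged so that all discs with given boundary values close up. These enlargements bear no relation to one another, but the moduli problem does not depend on them. Hence the resulting pieces of Hilbert schemes assemble into a formal scheme. We show that the Zariski closure of one generic disc in this moduli space is proper over $S$, and conclude by the proper mapping theorem.

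In codimension $1$ a growth condition is unavoidable. Let $Y$ be an affinoid, and let $V$ be a Zariski closed subset of pure dimension $d$ of an open subset of $Y$. We write $\partial_YV$ for the set of rank $1$ points of $V$ whose specialisation in the reduction of $Y$ has a $d$-dimensional closure. If $V$ is Zariski closed in $Y$, this is its Shilov boundary. The size of this set plays the role of the volume in Bishop's theorem.

\begin{introthm}[First Hebbarkeitssatz]\label{B}
Let $Y$ be a rigid or pseudorigid space, $Z\subseteq Y$ a Zariski closed subset and $V\subseteq Y\setminus Z$ a Zariski closed subset of pure dimension. The closure of $V$ in $Y$ is Zariski closed if and only if $\partial_{Y'}(V\cap Y')$ is finite for every open affinoid $Y'\subseteq Y$.
\end{introthm}

In \cite{Lou}, the first Hebbarkeitssatz for functions was used to recover de Jong's theorem \cite[Theorem 7.4.1]{dJ}, which tells which functions on the generic fibre of a normal formal scheme are formal. In the same way, Theorem \ref{B} tells which subvarieties are formal (cf. Corollary \ref{formal}). Here is the simplest case.

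\begin{introcor}\label{C}
Let $K$ be a complete discretely valued field with uniformiser $\pi$ and residue field $k$. A Zariski closed subset $V$ of pure dimension $d$ of the open unit polydisc over $K$ is cut out by bounded functions if and only if there are only finitely many rank $1$ points of $V$ at which $[\pi:T_1:\dots:T_N]$ reduces to the generic point of a $d$-dimensional subvariety of $\PP^N_k$.
\end{introcor}

\subsection*{Outline}
Section 2 introduces horizontal subsets and reduces their extension problem to that of meromorphic sections. Section 3, the heart of the paper, constructs the moduli space of discs. The Kontinuitätssatz is proved in Section 4 and the two Hebbarkeitssätze in Section 5. Section 6 collects the applications.

\subsection*{Notation}
By a \emph{space} we mean an adic space of one of the following two kinds:
\begin{enumerate}
\item[(R)] a rigid space over a complete, nontrivially valued nonarchimedean field $F$;
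\item[(P)] a pseudorigid space, in the sense of \cite{JN} and \cite{Lou}, over a complete discrete valuation ring $\oh_K$ of mixed characteristic $(0,p)$ with uniformiser $\pi$.
\end{enumerate}
In both cases $k$ is the residue field. Pseudorigid spaces in equal characteristic are locally of type (R), by \cite[Remark 4.9]{Lou}. In case (P), $X_s$ is the locus $\pi=0$ and $X_\eta$ is its complement. Zariski closed subsets carry the reduced structure, and $Y_H$ denotes the base change of $Y\to X$ to $H$.

\section{Horizontal subsets}

In this section, we set up the objects which are to be extended. We begin by fixing the language of formal models.

An \emph{affine model} of an affinoid $X$ is a ring of definition $A\subseteq\oh(X)$ which is topologically of finite type over $\oh_F$, resp. formally of finite type over $\oh_K$. We let $\varpi\in A$ be a topologically nilpotent unit of $\oh(X)$, chosen in $F$ in case (R). Until Section 6, formal schemes are topologically of finite presentation over such an $A$, and are called \emph{admissible} if they have no $\varpi$-torsion. We write $\Yf_a$ for the analytic locus of $\Yf$ and $\Yf_n$ for its reduction modulo $\varpi^{n+1}$. A morphism of spaces is proper if, locally on the target, it comes from a proper morphism of formal schemes. We will use the following standard facts.

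\begin{enumerate}[label=(F\arabic*)]
\item Morphisms between analytic loci, and quasicompact open subsets of them, become formal after an admissible blow-up. Closed subspaces of $\Yf_a$ correspond bijectively to admissible closed formal subschemes of $\Yf$ (cf. \cite{BL1}, \cite{Abb}).
\item Proper morphisms preserve coherence under direct image, and map Zariski closed subsets to Zariski closed subsets. A proper morphism with finite fibres is finite. If its fibre over one classical point is finite, it is finite near that point (cf. \cite{Abb}).
\item Spaces are excellent. The irreducible components of a space are the images of the connected components of its normalisation, and they are equidimensional. A Zariski closed subset of an irreducible space is either everything, or nowhere dense and of smaller dimension (cf. \cite{Con}, \cite[Section 2]{JN}, \cite[Section 4]{Lou}).
\item If $X$ is normal and $Z$ is Zariski closed and nowhere dense, then $\oh^+(X)=\oh^+(X\setminus Z)$ (cf. \cite{Ba76}, \cite[Theorem 5.1]{Lou}). In particular, $X\setminus Z$ is connected if $X$ is.
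\item If $\Vf$ is admissible and $\Vf_a$ has pure dimension $d$, then so has $\Vf_0$. Each generic point of $\Vf_0$ is the specialisation of a finite nonempty set of rank $1$ points, none of which lies in a nowhere dense Zariski closed subset. If $\Vf$ is affine, these points form the \emph{Shilov boundary} of $\Vf_a$, and every function attains its maximum on it.
\end{enumerate}
In (F5), rank $1$ points are normalised by fixing $\lvert\varpi\rvert$. For case (R), see \cite[Proposition 2.4.4]{Ber}. In case (P), the points in question are the discrete valuations attached to the minimal primes of $\varpi$ in the normalisation of the model.

We call an affinoid of type (P) \emph{mixed} if $\pi$ is neither zero nor a unit on it. Otherwise it is rigid over $k((\varpi))$ or $K$. The basic mixed affinoids are
$$\Delta_{n,r}=\Spa\ \oh_K[[T]]\langle\pi/T^n\rangle[1/T]\langle x_1,\dots,x_r\rangle .$$
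They are connected and regular of dimension $r+1$, with special fibre $\BB^r$ over $k((T))$ (cf. \cite[Proposition 4.10]{Lou}).

\begin{lem}\label{noether}
Let $X$ be a connected normal affinoid.
\begin{enumerate}
\item In case \emph{(R)}, there is a finite surjection $X\to\BB^r$. Given a nonempty Zariski closed subset $Z\neq X$, we may arrange that $x_r$ vanishes on $Z$.
\item If $X$ is mixed, then for some $n$ there is a finite morphism from $X^{(n)}=\{\lvert\pi\rvert\le\lvert\varpi^n\rvert\}$ to $\Delta_{n,r}$ which is surjective on each connected component. Given a nonempty Zariski closed subset $Z\subseteq X_s$ with $\dim Z<\dim X_s$, we may arrange that $x_r$ vanishes on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Take any Noether normalisation $X\to\BB^r$. After a change of coordinates, the image of $Z$ lies in the zero locus of a Weierstraß polynomial $w$ in $x_r$, and we compose with the finite surjection $(x_1,\dots,x_{r-1},w)$. For the second claim, apply this argument to $X_s$. The resulting map lifts to a finite surjection $X^{(n)}\to\Delta_{n,r}$ by \cite[Proposition 4.14]{Lou}. Every connected component of $X^{(n)}$ has dimension $\dim X=r+1$, so it surjects.
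\end{proof}

\begin{defn}
Let $X$ be an affinoid. A proper morphism $Y\to X$ has \emph{projective reduction} if it comes from a proper morphism $\Yf\to\Spf A$ to an affine model, with $\Yf_0$ projective over $A/\varpi$ for some $\varpi$. It is of \emph{Fujiki type} if there is a surjective $X$-morphism $Y'\to Y$ such that $Y'\to X$ has projective reduction.
\end{defn}

Any affine model may be used, since two of them lie in a third which is finite over both. In case (P), any $\varpi$ may be used, because a $p$-power of a line bundle lifts along a nilpotent thickening on which $p$ is nilpotent. In case (R), a limit argument shows that it is enough for $\Yf\otimes k$ to be projective over $A\otimes k$. Both notions are stable under base change to affinoids and under composition with a finite morphism $X\to X_1$.

\begin{defn}
Let $q:Y\to X$ be proper, with $X$ normal. A Zariski closed subset $V\subseteq Y$ is \emph{horizontal} if each of its irreducible components maps onto a connected component of $X$. The \emph{horizontal part} $W^h$ of a Zariski closed subset $W$ is the union of its horizontal irreducible components. A horizontal subset $V\subseteq Y_H$ over an open $H\subseteq X$ is said to \emph{extend} if it is the restriction of a horizontal subset of $Y$.
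\end{defn}

\begin{lem}\label{hor}
Let $q:Y\to X$ be proper, with $X$ normal.
\begin{enumerate}
\item Being horizontal is local on $X$, and $W\mapsto W^h$ commutes with restriction to open subsets of $X$.
\item Two horizontal subsets coincide if they do so over an open subset meeting every connected component of $X$.
\item Let $V$ be horizontal over a connected open $H\subseteq X$. If a Zariski closed subset $W\subseteq Y$ agrees with $V$ over a nonempty open subset of $H$, then $W^h$ extends $V$.
\item \emph{(Transfer)} Let $\phi:X\to X_1$ be a finite morphism to a connected normal affinoid, surjective on each connected component, and let $H_1\subseteq X_1$ be open. A Zariski closed subset of $Y_{H_1}$ is horizontal over $H_1$ if and only if it is horizontal over $\phi^{-1}(H_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widetilde V$ be the normalisation of a Zariski closed subset $V$. We claim that $V$ is horizontal if and only if the coherent sheaf $q_*\oh_{\widetilde V}$ is torsion free. We may assume $X$ connected and $V$ irreducible. If $q(V)\neq X$, this sheaf is nonzero and torsion. If $q(V)=X$, its torsion subsheaf generates a coherent ideal on $\widetilde V$ which vanishes on a nonempty open subset, and is therefore zero.

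The claim gives locality and (4). The remaining components of $W$ lie over a nowhere dense Zariski closed subset of $X$, which completes (1). For (2), each irreducible component of one subset has a nonempty open part contained in the other, so (F3) applies. Finally, (3) follows from (1) and (2).
\end{proof}

From now on, we use (2) without comment to identify and glue extensions.

\begin{defn}
A \emph{meromorphic section} of $Y\to X$ is a horizontal subset $G$ such that $G\to X$ is an isomorphism over some open subset meeting every connected component of $X$. It is \emph{regular} at $x$ if $G\to X$ is an isomorphism near $x$. A meromorphic map from $X$ to a proper rigid space $Y$ is a meromorphic section of $X\times Y\to X$.
\end{defn}

The next lemma shows that this is the usual notion. Its second part is a weak form of Remmert's theorem on the indeterminacy locus (cf. \cite[Theorem 3.1]{MR} for a rigid version).

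\begin{lem}\label{indet}
Let $G$ be a meromorphic section over a connected normal space $X$. The set $E$ of points where $G$ is not regular is Zariski closed and nowhere dense. If $X$ is a mixed affinoid, then $X_s\not\subseteq E$.
\end{lem}

\begin{proof}
Consider the image in $X$ of the support of the ideal of the diagonal in $G\times_XG$. It is Zariski closed and contained in $E$. Away from it, $G\to X$ is a surjective proper monomorphism onto a reduced space, hence an isomorphism. This proves the first claim.

For the second, note that $G$ is irreducible of dimension $\dim X$, so $\dim G_s\le\dim X_s$. By (F5), a proper morphism of admissible models of $G_s\to X_s$ is finite over a nonempty open subset. So some classical point $x\in X_s$ has a finite fibre. Near $x$, the morphism $G\to X$ is then finite and birational, and thus an isomorphism by normality.
\end{proof}

Recall that the Hilbert functor of a separated morphism of finite presentation, which classifies proper flat closed subschemes of finite presentation, is a separated algebraic space, locally of finite presentation (cf. \cite[Section 6]{Art}, \cite[Tag 0D01]{Stacks}). Recall also that an algebraic space which is a thickening of a scheme is a scheme (cf. \cite[Tag 0BPW]{Stacks}).

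\begin{prop}\label{hilb}
Let $X$ be a connected normal affinoid, $Y\to X$ of Fujiki type, and $V$ a horizontal subset over a nonempty connected quasicompact open $H\subseteq X$. There are a morphism $P\to X$ with projective reduction, a Zariski closed subset $W\subseteq P\times_XY$ and a meromorphic section $G$ of $P$ over $H$ such that
\begin{equation}\label{recover}
V=\big(\mathrm{pr}_Y(W\cap(G\times_XY))\big)^h .
\end{equation}
\end{prop}

\begin{proof}
If $Y'\to Y$ is surjective, then $V$ is the image of the horizontal part of its preimage. So we may assume that $Y=\Yf_a$, with $\Yf_0$ projective over $A/\varpi$. For a polynomial $\Phi$, the Hilbert scheme $\Hilb^\Phi(\Yf_0)$ is projective over $A/\varpi$. The corresponding open and closed subspaces of the Hilbert spaces of the $\Yf_n$ are thickenings of it. They define a proper formal scheme $\Pf^\Phi$ over $A$ with projective reduction.

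Choose an admissible model $\Hf\to\Spf A$ of $H$, and let $\Vf\subseteq\Yf_\Hf$ be the admissible model of $V$. We claim that, for a suitable $\Hf$, the morphism $\Vf\to\Hf$ is flat over a nonempty open $\Hf'$. In case (R), $V\to H$ is flat at all points above a Shilov point of an open affinoid, and its nonflat locus is Zariski closed (cf. \cite[Theorems 10.3.7 and 10.3.2]{Duc}). By properness it is flat over a nonempty affinoid, and its model there becomes flat after an admissible blow-up (cf. \cite[Theorem 4.1]{BL2}). In case (P), take $\Hf$ normal. Its local ring at a generic point of $\Hf_0$ is a discrete valuation ring, so $\Vf_0\to\Hf_0$ is flat over that point, and hence over a neighbourhood $\Hf'$. As there is no $\varpi$-torsion, the local criterion of flatness gives the claim.

Shrink $\Hf'$ so that the fibres of $\Vf_0$ over it have a constant Hilbert polynomial $\Phi$. Let $P=\Pf^\Phi_a$, and let $W$ be the universal family. The subschemes contained in $\Vf$ form a closed formal subscheme of $\Pf^\Phi_\Hf$, which maps isomorphically to $\Hf$ over $\Hf'$. Let $G$ be the horizontal part of its analytic locus. Then \eqref{recover} holds over $\Hf'_a$, and therefore over $H$.
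\end{proof}

\section{Discs with prescribed boundary}

Throughout this section, $A$ is an affine model of an affinoid $S$. We fix two disjoint relative effective Cartier divisors $\Theta_0,\Theta_\infty\subseteq\PP^1_A$, defined by binary forms $h_0,h_\infty$ of positive degree. Inside the formal projective line, consider the affine open subsets
$$\Cf=\PP^1\setminus\Theta_\infty,\qquad \Cf'=\PP^1\setminus\Theta_0,\qquad \Cf^\circ=\Cf\cap\Cf'.$$
The reader may think of $\Theta_0=0$ and $\Theta_\infty=\infty$, in which case $\Cf_a=S\times\BB$ and $\Cf^\circ_a=S\times\TT$. We also fix a proper morphism $\Pf\to\Cf$ and a section $\sigma:\Cf^\circ\to\Pf$, and make the following assumption:
\begin{equation}\label{proj}
\text{there is a closed immersion }\Pf_0\subseteq\PP^N_{\Cf_0}\text{ under which }\sigma=[1:f_1:\dots:f_N].
\end{equation}

\begin{defn}
For a scheme $Q$ over $A/\varpi^{n+1}$, let $M_n(Q)$ be the set of closed subschemes $\Gamma\subseteq\Pf_Q$, flat and of finite presentation over $Q$, such that:
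\begin{enumerate}[label=(\roman*)]
\item the section $\sigma_Q:\Cf^\circ_Q\to\Pf_Q$ factors through $\Gamma$;
\item for some open neighbourhood $\Omega\subseteq\PP^1_Q$ of $\Theta_{\infty,Q}$, the map $\Gamma\to\Cf_Q$ is an isomorphism over $\Omega\cap\Cf_Q$.
\end{enumerate}
\end{defn}

Thus $\Gamma$ is allowed to have bubbles anywhere, as long as they stay away from $\Theta_\infty$. Confining them to $\Theta_0$ would look more natural, but would not give a scheme, as a bubble can move infinitesimally. It is clear from the definition that $M_n$ is the reduction of $M_{n+1}$ modulo $\varpi^{n+1}$.

\begin{prop}\label{repr}
The functor $M_n$ is represented by a disjoint union of separated schemes of finite presentation over $A/\varpi^{n+1}$.
\end{prop}

\begin{proof}
We first enlarge $\Pf_n$ so that $\sigma$ extends across $\Theta_\infty$. By \eqref{proj}, the part of $\Pf_0$ over $\Cf_0^\circ$ on which the first homogeneous coordinate is invertible is an affine open neighbourhood of the image of $\sigma$. The open subscheme of $\Pf_n$ with the same underlying set is affine too. Write it as $\Spec R$, where
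$$R=\oh(\Cf^\circ_n)[y_1,\dots,y_l]/(\rho_1,\dots,\rho_e)$$
and $\sigma$ is given by $y=0$. We have $\oh(\Cf_n^\circ)=\oh(\Cf'_n)[1/t]$ for the nonzerodivisor $t=h_\infty^{\deg h_0}/h_0^{\deg h_\infty}$. After multiplication by a power of $t$, the $\rho_i$ have coefficients in $\oh(\Cf_n')$, and they still have no constant term. Put $R'=\oh(\Cf'_n)[y]/(\rho_1,\dots,\rho_e)$, and let $\overline P$ be the scheme obtained by gluing $\Pf_n$ and $\Spec R'$ along $\Spec R$.

The scheme $\overline P$ is of finite presentation over $\PP^1$, and its restriction to $\Cf_n$ is $\Pf_n$. It is separated, because $\Spec R\to\Pf_n\times_{\PP^1}\Spec R'=\Pf_n\times_{\Cf_n}\Spec R$ is the graph of a morphism to a separated scheme. The equations $y=0$ extend $\sigma$ to a section $\overline\sigma:\Cf'_n\to\overline P$.

Let $\Gamma\in M_n(Q)$, and choose $\Omega\subseteq\Cf'_Q$ as in (ii). Gluing $\Gamma$ with $\overline\sigma(\Omega)$ gives a closed subscheme $\overline\Gamma\subseteq\overline P_Q$, flat and of finite presentation over $Q$. It is proper over $\PP^1_Q$, as one checks over $\Cf_Q$ and over $\Omega$. This identifies $M_n$ with the subfunctor of $\Hilb(\overline P)$ defined by two conditions: $\overline\sigma_Q$ factors through $\overline\Gamma$, and $\overline\Gamma\to\PP^1_Q$ is an isomorphism near $\Theta_{\infty,Q}$.

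For affine $Q$, the first condition asks for the vanishing of an ideal of $\oh(\Cf'_n)\otimes\oh(Q)$. This is a closed condition, since $\oh(\Cf'_n)$ is a projective $A/\varpi^{n+1}$-module: its filtration by the order of the pole along $\Theta_0$ has finite projective graded pieces. Where the first condition holds, the ideal of the section $\overline\sigma$ in $\overline\Gamma_{\Cf'}$ is of finite type and commutes with base change. The second condition says that its support misses the preimage of $\Theta_{\infty,Q}$, which is an open condition by properness. Hence $M_n$ is a locally closed subspace of $\Hilb(\overline P)$.

All the data descend to a noetherian subring of $A/\varpi^{n+1}$, and the construction commutes with base change. So $M_n$ is separated and locally of finite presentation, and in what follows we may assume the base to be noetherian. As $M_n$ is a thickening of $M_0$, it remains to show that $M_0$ is a disjoint union of schemes of finite type.

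For $n=0$ we may take $y_i=w_i/w_0-f_i$, where the $w_i$ are the homogeneous coordinates. Glue $\PP^N_{\Cf_0}$ and $\PP^N_{\Cf'_0}$ by the linear substitution $w_i\mapsto w_i-f_iw_0$, $1\le i\le N$. The result is a projective bundle over $\PP^1$, to which $\overline P$ maps by a separated quasi-finite morphism. By Zariski's Main Theorem, $\overline P$ is quasiprojective. Therefore $\Hilb(\overline P)$ is a disjoint union of quasiprojective schemes, and so is $M_0$.
\end{proof}

Consequently, the $M_n$ are the reductions of a disjoint union of separated formal schemes over $A$. We can now prove that a single generic disc propagates over the whole of $S$. We write $P$, $C$ and $C^\circ$ for the analytic loci of $\Pf$, $\Cf$ and $\Cf^\circ$.

\begin{prop}\label{core}
Let $\xi\in S$ be a rank $1$ point at which no nonzero element of $A$ vanishes. Assume that $\sigma_\xi:C^\circ_\xi\to P_\xi$ extends to a section over $C_\xi$. Then there is a Zariski closed subset of $P$ whose restriction to $C^\circ$ is $\sigma(C^\circ)$.
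\end{prop}

\begin{proof}
Let $L$ be the completed residue field of $\xi$. The extended section has an admissible model in $\Pf_{\oh_L}$, which by (F1) is the image of $\sigma$ over $\Cf^\circ_{\oh_L}$. This model defines compatible points in $M_n(\oh_L/\varpi^{n+1})$. By Proposition \ref{repr}, they lie in a quasicompact open and closed part $\Mf$ of $\varinjlim M_n$. So we obtain a point $m\in\Mf_a$ above $\xi$. Let $M'$ be the smallest Zariski closed subset of $\Mf_a$ containing $m$. It is irreducible. Let $\Mf'\subseteq\Mf$ be its admissible model and $\Gf\subseteq\Pf_{\Mf'}$ the universal family.

\begin{description}[style=unboxed,leftmargin=0cm]
\item[Step 1] We show that the discs with bubbles lie over a nowhere dense Zariski closed subset of $M'$. Let $\mathcal I$ be the ideal of the diagonal in $\Gf\times_{\Cf_{\Mf'}}\Gf$. It is coherent, and commutes with base change in $\Mf'$ because $\Gf$ is flat. By (ii), its support lies over a closed subset of $\PP^1_{\Mf'_0}$ contained in $\Cf_{\Mf'_0}$. Hence the closed formal subscheme defined by the zeroth Fitting ideal of $\mathcal I$ is proper over $\Mf'$. By (F2), the image $B\subseteq M'$ of its analytic locus is Zariski closed. A rank $1$ point $x$ lies in $B$ exactly when $(\Gf_a)_x\to C_x$ is not a monomorphism. Thus $m\notin B$, and $B$ is nowhere dense.

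\item[Step 2] We show that $\Gf$ equals the image of $\sigma$ over $\Cf^\circ_{\Mf'}$. Let $\mathcal K$ be the ideal of this section in the restriction of $\Gf$ to $\Cf^\circ_{\Mf'}$. It is coherent and flat over $\Mf'$, and commutes with base change. Suppose that $\mathcal K\neq0$. By flatness, its support maps onto a nonempty open subset $\mathfrak N\subseteq\Mf'$. For a rank $1$ point $x\in\mathfrak N_a$, the pullback of $\mathcal K$ to the valuation ring of $x$ is flat and nonzero, so it remains nonzero after inverting $\varpi$. Over $C^\circ_x$, the map $(\Gf_a)_x\to C_x$ then has a section without being an isomorphism, so it is not a monomorphism. Hence $\mathfrak N_a\subseteq B$. But $\mathfrak N_a$ is nonempty because $\Mf'$ is admissible, and this contradicts Step 1.

\item[Step 3] We show that $\Mf'\to\Spf A$ is proper. It is separated and of finite type, so we check the valuative criterion for $\Mf'_0$. Let $\Lambda$ be a valuation ring over $A/\varpi$, and let $\Gamma$ be a point of $\Mf'_0$ with values in its fraction field. The schematic closure of $\Gamma$ in $\Pf_\Lambda$ is flat and of finite type over $\Lambda$, hence of finite presentation (cf. \cite[Tag 053E]{Stacks}). By Step 2, its restriction to $\Cf^\circ_\Lambda$ is the image of $\sigma_\Lambda$. So it satisfies (i) and (ii), and defines a point of $M_0(\Lambda)$. This point lies in the closed subscheme $\Mf'_0$, as its generic point does.
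\end{description}

The image of $M'$ in $S$ is now Zariski closed and contains $\xi$, so it is all of $S$. Moreover, $\Gf\to\Pf$ is proper, so the image of $\Gf_a$ in $P$ is Zariski closed. By Step 2 and the surjectivity of $M'\to S$, its restriction to $C^\circ$ is $\sigma(C^\circ)$.
\end{proof}

\section{The Kontinuitätssatz}

The goal of this section is the following general form of the first half of Theorem \ref{A}.

\begin{thm}[Kontinuitätssatz]\label{kont}
Let $S$ be a connected normal affinoid, $U\subseteq S$ a nonempty open subset and $Y\to S\times\BB$ a morphism of Fujiki type. Every horizontal subset over the Hartogs figure $(S\times\TT)\cup(U\times\BB)$ extends uniquely to $S\times\BB$.
\end{thm}

Note that $S\times\BB$ and $S\times\TT$ are connected and normal, and that the extension of a meromorphic section is again one. Given a horizontal subset over $S\times\TT$, we call an open $U\subseteq S$ \emph{good} for it if its restriction to $U\times\TT$ extends to $U\times\BB$. Such extensions are unique, so any union of good subsets is good. We must show that $S$ is good as soon as some nonempty open subset is.

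For a nonzero $g=\sum g_iz^i\in\oh(S\times\TT)$, let $S_g\subseteq S$ be the complement of the common zeros of the $g_i$. It is dense, and connected by (F4).

\begin{prop}\label{generic}
Let $P\to S\times\BB$ have projective reduction. Let $G$ be a meromorphic section of $P$ over $S\times\TT$ which is regular wherever $g\neq0$. If some nonempty open subset of $S$ is good for $G$, then so is $S_g$.
\end{prop}

\begin{proof}
We will reduce to the situation of Section 3.
\begin{description}[style=unboxed,leftmargin=0cm]
\item[Step 1] We pull $G$ back along open immersions and finite surjections of connected normal spaces by taking the horizontal part of its preimage. Say that a connected normal space obtained from $S$ in this way \emph{propagates} if it is good whenever it has a nonempty good open subset. We want to show that $S_g$ propagates. There are two reductions.

First, a connected space which is covered by connected propagating open subsets propagates. Indeed, a member of the cover which meets a good member is itself good. Secondly, if $S''\to S'$ is a finite surjection of connected normal affinoids and $S''$ propagates, then so does $S'$. Indeed, preimages of good subsets are good, and Lemma \ref{hor}(3) applies to the image of an extension over $S''\times\BB$.

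We may thus assume that $S=S_g$ is affinoid with affine model $A$. Choose a proper model $\Pf\to\Spf A\langle z\rangle$ of $P$ and an embedding of $\Pf_0$ in a projective space. We may also pass to the members of an affine open cover of $\Spf A$ or of an admissible blow-up of it, and then to the connected components of their analytic loci. We refer to this as \emph{localising}.

\item[Step 2] We make $G$ formal on a fibrewise dense open subset. Call a polynomial or Laurent series over $A$ \emph{primitive} if its coefficients generate the unit ideal. Products of primitive polynomials are primitive.

After scaling, the coefficients of $g$ generate an open ideal of $A$, which is finitely generated because they tend to $0$. Blowing it up, localising and dividing by a generator, we may assume that $g$ is primitive. Modulo $\varpi$ it is a Laurent polynomial. So there is a primitive $h\in zA[z]$ such that $G$ is regular on the analytic locus of $\mathfrak D(h)=\Spf A\langle z,1/h\rangle$.

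By (F1), this regular section extends to the blow-up of $\mathfrak D(h)$ in an ideal $J$ generated by finitely many polynomials in $A[z]$, one of which is a power of $\varpi$. Blow up the ideal of $A$ generated by all their coefficients. After localising, this ideal is generated by one coefficient $c$, belonging to a generator $cj$ of $J$ with $j$ primitive. On $\mathfrak D(hj)$ the ideal $J$ is generated by $c$, hence invertible. Replacing $h$ by $hj$, we obtain a formal section $\sigma:\mathfrak D(h)\to\Pf$ inducing $G$.

Given $x\in\Spf A$, some homogeneous coordinate is invertible at the image under $\sigma$ of the generic point of the fibre over $x$. It is then invertible along $\sigma$ on $\mathfrak D(hh')$, for a polynomial $h'$ which is primitive near $x$. After localising and replacing $h$ by $hh'$, we may assume that $\sigma$ has the form required in \eqref{proj}.

\item[Step 3] We construct $\Theta_0$ and $\Theta_\infty$. View $h$ as a binary form of some degree $e>\deg h$. It defines a relative effective Cartier divisor $\Theta\subseteq\PP^1_A$, which contains the sections $0$ and $\infty$ and has complement $\mathfrak D(h)$. After base change along the finite locally free surjection $(\PP^1)^e\to\mathrm{Sym}^e\PP^1$, this divisor is a sum of sections. By Step 1, we may replace $S$ by a connected component of the normalisation of this cover.

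Given $x\in\Spf A$, let $\Theta_0$ be the sum of those sections which pass through $0$ in the fibre over $x$, and let $\Theta_\infty$ be the sum of the others. Near $x$, both are given by binary forms, they are disjoint, $0$ misses $\Theta_\infty$, and $\infty$ misses $\Theta_0$. After localising, we are therefore in the setting of Section 3, with
$$C^\circ\subseteq S\times\TT\qquad\text{and}\qquad C\cup(S\times\TT)=S\times\BB .$$

\item[Step 4] Let $U\subseteq S$ be a nonempty connected good affinoid, and let $\xi$ be one of its Shilov points. No nonzero function on $U$ or on $S$ vanishes at $\xi$. By Lemma \ref{indet}, the extension $\overline G$ of $G$ to $U\times\BB$ is regular away from the zeros of a nonzero function. Hence $\overline G_\xi\to\BB_\xi$ is an isomorphism away from finitely many classical points. The irreducible component of $\overline G_\xi$ which dominates the disc is a curve, finite and birational over $\BB_\xi$. So it is the image of a section, which extends $\sigma_\xi$.

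By Proposition \ref{core}, there is a horizontal subset over $C$ which agrees with $G$ over $C^\circ$. The fibres of $C\cap(S\times\TT)$ over rank $1$ points of $S$ are connected and meet $C^\circ$. So the two subsets agree over $C\cap(S\times\TT)$, and they glue to an extension over $S\times\BB$. \qedhere
\end{description}
\end{proof}

To reach the fibres on which $g$ vanishes identically, we will tilt the discs slightly.

\begin{lem}[Tilting]\label{tilt}
Let $g\in F\langle x_1,\dots,x_r,z^{\pm1}\rangle$ be nonzero. There are $c\in F[z]^r$ with arbitrarily small coefficients such that the coefficients of $g(x+c(z),z)$, as a Laurent series in $z$, generate the unit ideal of $F\langle x\rangle$.
\end{lem}

\begin{proof}
Choose distinct $z_0,\dots,z_r\in\oh_F^\times$ with $g(x,z_j)\neq0$. Given finitely many classical points $a_\nu\in\BB^r$, the product $\prod_\nu g(a_\nu+b,z_j)$ is a nonzero power series in $b$ over a finite extension of $F$. So it is nonzero at some arbitrarily small $b\in F^r$. We may thus choose small vectors $b_0,\dots,b_r\in F^r$ successively, so that $g(x+b_j,z_j)$ does not vanish identically on any irreducible component of the common zero locus of the previous functions $g(x+b_i,z_i)$. For dimension reasons, these $r+1$ functions have no common zero. Take for $c$ the Lagrange interpolation polynomial with $c(z_j)=b_j$.
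\end{proof}

\begin{proof}[Proof of Theorem \ref{kont}]
Let $V$ be the given horizontal subset. We may assume that $U$ is affinoid.
\begin{description}[style=unboxed,leftmargin=0cm]
\item[Step 1] Apply Proposition \ref{hilb} to the Hartogs figure. We get a meromorphic section $G$ for which $U$ is good. The right hand side of \eqref{recover} commutes with restriction to open subsets, so every subset which is good for $G$ is good for $V$. By Lemma \ref{indet}, $G$ is regular on $S\times\TT$ away from the zeros of some $g\neq0$. By Proposition \ref{generic}, the dense Zariski open subset $S_g$ is good for $V$.

\item[Step 2] Assume that we are in case (R). Choose a finite surjection $S\to\BB^r$. The image of $S\setminus S_g$ lies in the zero locus of a function $a$ of Gauß norm $1$. By Lemma \ref{hor}(4), we may replace $S$ by $\BB^r$ and $U$ by $\{\lvert a\rvert=1\}$. Choose $G$ and $g$ as in Step 1 for these new data. Take $c$ as in Lemma \ref{tilt}, with coefficients of norm less than $1$. The automorphism $\tau(x,z)=(x+c(z),z)$ of $S\times\BB$ preserves $S\times\TT$ and $U\times\BB$, and $S_{g\circ\tau}=S$. By Proposition \ref{generic}, $\tau^*G$ extends to $S\times\BB$. Hence so do $\tau^*V$ and $V$.

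\item[Step 3] Assume finally that $S$ is mixed. Every nonempty connected open affinoid of $S_\eta$ meets $S_g$, so $S_\eta$ is good by Step 2. It remains to show that some neighbourhood $S^{(n)}$ of $S_s$ is good. By Lemmata \ref{noether} and \ref{hor}(4), we may assume that $S=\Delta_{n,r}$, with $S_\eta$ good. Take $U=\{\lvert\pi\rvert=\lvert T^n\rvert\}$, and choose $G$ and $g$ as in Step 1. By Lemma \ref{indet}, we may arrange that $g$ is nonzero modulo $\pi$.

Apply Lemma \ref{tilt} to this reduction over $k((T))$, and lift the result to $c\in\oh_K[[T]][z]^r$. The corresponding automorphism $\tau$ preserves $S\times\TT$, $U\times\BB$ and $S_\eta\times\BB$, and $S_{g\circ\tau}$ contains $S_s$. Both $S_{g\circ\tau}$ and $S_\eta$ are good for $\tau^*V$, and together they cover $S$. So $\tau^*V$ extends, and therefore $V$ does. \qedhere
\end{description}
\end{proof}

\section{Hebbarkeitssätze}

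We now turn to removable singularities. Codimension $2$ is a short step from the previous section.

\begin{thm}[Second Hebbarkeitssatz]\label{second}
Let $X$ be a normal space and $Y\to X$ a proper morphism which is of Fujiki type locally on $X$. Let $Z\subseteq X$ be Zariski closed and everywhere of codimension at least $2$. Every horizontal subset over $X\setminus Z$ extends uniquely to $X$.
\end{thm}

\begin{proof}
By uniqueness, we may assume that $X$ is a connected affinoid, $Y\to X$ is of Fujiki type and $Z\neq\emptyset$. In case (R), Lemma \ref{noether} gives a finite surjection $X\to S\times\BB$, with $S=\BB^{r-1}$, which maps $Z$ onto a subset $Z'\times\{0\}$. As $\dim Z\le r-2$, the open subset $U=S\setminus Z'$ is nonempty. The preimage of the corresponding Hartogs figure misses $Z$. Theorem \ref{kont} and Lemma \ref{hor}(4) yield a horizontal subset over $X$ which agrees with the given one over this preimage, and hence over the connected space $X\setminus Z$.

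If $X$ is mixed, we first extend over $X_\eta$, and may then assume $Z\subseteq X_s$. Now $\dim Z<\dim X_s$. We repeat the argument with the finite morphism $X^{(n)}\to\Delta_{n,r}=S\times\BB$ of Lemma \ref{noether}, where $S=\Delta_{n,r-1}$ and $U=S_\eta$.
\end{proof}

This completes the proof of Theorem \ref{A}.

\begin{exmp}\label{hopf}
For $r\ge1$, the quotient $Y=(\Aff^r\setminus\{0\})/\varpi^\ZZ$ is a smooth proper rigid space. The projection $\BB^r\setminus\{0\}\to Y$ has no meromorphic extension. Otherwise, the fibre of the extended graph over an $F$-point would be a Zariski closed subset of $\BB^r$ with infinitely many isolated points. For $r=1$, $Y$ is a Tate curve, so the bound on the codimension is sharp. For $r\ge2$, $Y$ is a Hopf variety, so properness of the target is not enough. In particular, Hopf varieties are not of Fujiki type, which strengthens Li's result that they have no projective reduction (cf. \cite{Li}).
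\end{exmp}

For codimension $1$, let $Y$ be an affinoid with affine model $B$. For a rank $1$ point $v$, let $\delta_Y(v)$ be the transcendence degree over $k$ of the image of $B$ in the residue field of the valuation ring of $v$. This is the dimension of the closure of the specialisation of $v$. It does not depend on $B$, because $\oh(Y)^\circ$ is integral over $B$. For $V$ of pure dimension $d$, the set $\partial_YV$ of the introduction consists of the rank $1$ points $v\in V$ with $\delta_Y(v)=d$.

\begin{prop}\label{bishop}
Let $Y$ be an affinoid and $Z\subseteq Y$ a Zariski closed subset. In case \emph{(P)}, assume that $Z=Y_s$. Let $V\subseteq Y\setminus Z$ be Zariski closed of pure dimension $d$. If $\partial_YV$ is finite, then the closure of $V$ in $Y$ is Zariski closed.
\end{prop}

\begin{proof}
If $Z$ is defined by $t_1,\dots,t_l$, then $V$ is the union of the sets $V\cap\{t_i\neq0\}$. So we may assume that $Z$ is defined by one element $t\in B$, with $t=\pi$ in case (P). If $d=0$, then $V=\partial_YV$ is finite, so let $d\ge1$. Choose $n\ge1$ such that $\lvert t\rvert>\lvert\varpi^n\rvert$ on $\partial_YV$, and put $u=t/\varpi^n$. For $m\ge1$, consider the affinoid
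$$V_m=V\cap\{\lvert\varpi^m\rvert\le\lvert u\rvert\le1\}.$$
It has an affine model $B_m$ topologically generated by $B$, $u$ and $\varpi^m/u$.

\begin{description}[style=unboxed,leftmargin=0cm]
\item[Step 1] We find a closed subset $W\subseteq\Spec B/\varpi$ of dimension at most $d-1$ into which all rank $1$ points of $V\cap\{\lvert u\rvert<1\}$ specialise.

A Shilov point of $V_m$ satisfies $\lvert u\rvert=1$ or $\lvert u\rvert=\lvert\varpi^m\rvert$. Otherwise both $u$ and $\varpi^m/u$ would have residue zero, and the point would lie in $\partial_YV$. The Shilov points with $\lvert u\rvert=1$ are those rank $1$ points of $V\cap\{\lvert u\rvert=1\}$ at which the residues of $B[u]$ have transcendence degree $d$. They form a finite set $\Sigma$ which is independent of $m$. Let $\mathfrak a$ be the ideal of the polynomial ring $B[u]$ formed by the $f$ with $\lvert f\rvert<1$ on $\Sigma$. Each irreducible component of its zero locus has dimension $d$, and $u$ does not vanish identically on it. So the zero locus $W$ of $\mathfrak a+(u)$ has dimension at most $d-1$.

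Let $f\in\mathfrak a$, and choose $0<\gamma<1$ with $\lvert f\rvert\le\gamma$ on $\Sigma$. Let $v\in V$ be a rank $1$ point with $\lvert u(v)\rvert<1$. For $N\ge1$ and large $m$, the maximum principle on $V_m$ gives
$$\lvert u(v)\rvert\cdot\lvert f(v)\rvert^N\le\max(\gamma^N,\lvert\varpi^m\rvert).$$
Let first $m$ and then $N$ tend to infinity. Since $u(v)\neq0$, we obtain $\lvert f(v)\rvert\le\gamma$. Thus $v$ specialises into $W$.

\item[Step 2] Replace $n$ by $n+1$, and redefine $u$, $V_m$ and $B_m$ accordingly. Put $Y'=\{\lvert u\rvert\le1\}$ and $V'=V\cap Y'$. Now all rank $1$ points of $V'$ specialise into $W$. Choose $y_1,\dots,y_{d-1}\in B$ defining a finite morphism $W\to\Aff^{d-1}_k$. In case (R), map $Y'$ to $\Delta=\BB^d$ by $(u,y)$. In case (P), map it to $\Delta=\Delta_{n,d-1}$ by $T\mapsto\varpi$ and $x_i\mapsto y_i$. In either case $u$ is a function on $\Delta$, and $V_m$ is the preimage in $V'$ of the connected normal affinoid $\Delta_m=\{\lvert\varpi^m\rvert\le\lvert u\rvert\}$.

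We claim that $V_m\to\Delta_m$ is finite. Let $R_m$ be the evident affine model of $\Delta_m$, which contains $u$, $\varpi^m/u$ and the coordinates mapping to the $y_i$. By (F5) and Step 1, the map $B\to(B_m/\varpi)_{\mathrm{red}}$ factors through the coordinate ring of $W$. Hence $(B_m/\varpi)_{\mathrm{red}}$ is finite over $R_m$. The same then holds for the finitely generated algebra $B_m/\varpi$, and by completeness for $B_m$.

\item[Step 3] As $V_m$ is reduced of pure dimension $d=\dim\Delta_m$, the ring $\oh(V_m)$ is torsion free over $\oh(\Delta_m)$. For $b\in B$, let $\chi_b$ be the characteristic polynomial of $b$ over the fraction field of $\oh(\Delta_m)$. Then $\chi_b(b)=0$ on $V_m$. The coefficients of $\chi_b$ are integral over $R_m$, so by normality they lie in $\oh^+(\Delta_m)$. They are compatible as $m$ varies, and therefore extend to $\oh^+(\Delta)$ by (F4).

Let $b_1,\dots,b_l\in B$ topologically generate $\oh(Y')$ over $\oh(\Delta)$. The equations $\chi_{b_i}(b_i)=0$ define a Zariski closed subset $V''\subseteq Y'$, which contains $V'$ and is finite over $\Delta$. Since $\dim V''\le d$, the set $V'$ is a union of irreducible components of $V''\setminus Z$. By (F4), applied to the normalisation, these are the nonempty traces of the irreducible components of $V''$. So the closure of $V'$ in $Y'$ is a union of irreducible components of $V''$. As $Y'$ and $Y\setminus Z$ cover $Y$, we are done. \qedhere
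\end{description}
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $Y$ is affinoid. If the closure of $V$ is Zariski closed, it has pure dimension $d=\dim V$, and $\partial_YV$ lies in its Shilov boundary. This proves necessity. Sufficiency in case (R) is Proposition \ref{bishop}.

In case (P), the rigid case deals with the union of the components of $V$ contained in $Y_s$. It also shows that the closure $V_1$ of $V_\eta$ in $Y_\eta$ is Zariski closed. The set $V_1\cap Z$ has dimension less than $d$, so $\delta_Y<d$ on it by (F5). Hence $\partial_YV_1\subseteq\partial_YV$ is finite, and Proposition \ref{bishop} applies to $V_1$.
\end{proof}

\begin{rem}
Applied to graphs, Theorem \ref{B} gives a necessary and sufficient condition for a meromorphic section of an arbitrary proper morphism to extend across a nowhere dense Zariski closed subset. No assumption on the reduction is needed for this.
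\end{rem}

\section{Applications}

We first draw some consequences of the Kontinuitätssatz. In the next three corollaries, $Y$ is a proper rigid space over $F$ of Fujiki type.

\begin{cor}[Kugelsatz]
For $r\ge2$, every meromorphic map from $\{\max_i\lvert x_i\rvert=1\}\subseteq\BB^r$ to $Y$ extends to $\BB^r$.
\end{cor}

\begin{proof}
The source is connected and contains the Hartogs figure $\{\max(\lvert x_1\rvert,\lvert x_r\rvert)=1\}$.
\end{proof}

The following is the analogue of the strong form of Siu's theorem.

\begin{cor}[Thullen]
Assume that $F$ has characteristic $0$. Let $X$ be a normal rigid space and $Z\subseteq X$ an irreducible Zariski closed subset of codimension $1$. If a meromorphic map $X\setminus Z\dashrightarrow Y$ extends near one point of $Z$, then it extends to $X$.
\end{cor}

\begin{proof}
Let $Z^\circ\subseteq Z$ be the locus where both $X$ and $Z$ are smooth. It is connected and dense in $Z$. By Kiehl's tubular neighbourhood theorem \cite[Theorem 1.18]{Kie}, it is covered by connected affinoids $S$ admitting open immersions $S\times\BB\to X$ under which $Z$ pulls back to the zero section. If the map extends near one point of such an $S$, then $S$ has a nonempty good open subset, and the map extends near all of $S$ by Theorem \ref{kont}. By connectedness, it extends across $Z^\circ$. Theorem \ref{second} removes $Z\setminus Z^\circ$.
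\end{proof}

\begin{cor}
Let $\Omega\subseteq\PP^r$ be a connected open subset containing a line defined over $F$. Every meromorphic map $\Omega\dashrightarrow Y$ extends to $\PP^r$. In particular, if $Y$ is irreducible and has an open subset isomorphic to $\Omega$, then $Y$ is the image of a meromorphic map from $\PP^r$.
\end{cor}

\begin{proof}
Take the line to be $w_2=\dots=w_r=0$. After rescaling the coordinates, $\Omega$ contains the tube $\Omega_0=\{\max(\lvert w_0\rvert,\lvert w_1\rvert)=\max_i\lvert w_i\rvert\}$. Each of the $r+1$ standard polydiscs covering $\PP^r$ either lies in $\Omega_0$ or meets it in a Hartogs figure, so the map extends to each of them. Their pairwise intersections are connected and meet $\Omega_0$, so the extensions glue. For the last claim, the image of the extended graph is Zariski closed and contains an open subset of $Y$.
\end{proof}

We end with formal schemes. Here $\oh_K$ may be any complete discrete valuation ring.

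\begin{cor}\label{formal}
Let $\Xf$ be a formal scheme, formally of finite type over $\oh_K$, and let $\Xf_a=\bigcup_iY_i$ be a finite affinoid cover of its analytic locus. A Zariski closed subset $V\subseteq\Xf_\eta$ of pure dimension is the generic fibre of a closed formal subscheme of $\Xf$ if and only if $\partial_{Y_i}(V\cap Y_i)$ is finite for all $i$.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{B}. Conversely, $\Xf_\eta$ is the locus $\pi\neq0$ in $\Xf_a$, so the closure of $V$ in $\Xf_a$ is Zariski closed by Proposition \ref{bishop}. By (F1), it comes from a closed formal subscheme $\Vf$ of the blow-up $\beta:\Xf'\to\Xf$ of an ideal of definition. As $\beta$ is proper and an isomorphism on analytic loci, the kernel of $\oh_\Xf\to\beta_*\oh_\Vf$ is a coherent ideal which defines the required formal subscheme.
\end{proof}

For $\Xf=\Spf\oh_K[[T_1,\dots,T_N]]$, the blow-up of the maximal ideal has reduction $\PP^N_k$, with homogeneous coordinates $\pi,T_1,\dots,T_N$. Taking its standard charts for the $Y_i$ gives Corollary \ref{C}. In the same way, Proposition \ref{bishop} applied to the hyperplane at infinity, together with GAGA, gives an analogue of Stoll's theorem \cite{Sto}.

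\begin{cor}
A Zariski closed subset of pure dimension $d$ of the rigid affine space $\Aff^N_F$ is algebraic if and only if only finitely many of its rank $1$ points reduce to the generic point of a $d$-dimensional subvariety of $\PP^N_k$. \qed
\end{cor}

\end{document}
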